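\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}

\newcommand{\RNA}{\mathsf{RNA}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\Sel}{\mathsf{Sel}}
\newcommand{\dyck}{\mathsf{dyck}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\tL}{\mathrm{L}}
\newcommand{\tR}{\mathrm{R}}

\begin{document}
\title{Stronger Hardness of RNA Folding with Four Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The RNA folding problem asks for a largest non-crossing matching of complementary letters in a string over $\{A,C,G,U\}$. Chang (CPM 2016), building on Abboud, Backurs, and Vassilevska Williams (FOCS 2015), reduced $3k$-clique on $n$ vertices to RNA folding on a string of length $O(n^{k+1}\log n)$. We strengthen this theorem in two ways. First, for every $k\ge2$ we reduce the length to $O(n^k\log^2 n)$. The lower bound $N^{\omega-o(1)}$ for strings of length $N$, and $N^{3-o(1)}$ for combinatorial algorithms, therefore follows from the hardness of $6$-clique alone. Second, length $O(n^{k+1}\log n)$ suffices for a maximum-weight $3k$-clique problem with graded edge weights as large as $n^{k-1}$.

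Both results rest on an exact reduction from RNA folding over any alphabet, with a separate bounded weight at each position, to unweighted folding over four symbols, at the cost of a logarithmic factor in length. With the same tool we reduce Dyck edit distance, and the recognition of any context-free language, to RNA folding on $O(n\log^2 n)$ nucleotides. This answers a question of Chang and shows that RNA folding and Dyck edit distance are equivalent up to polylogarithmic factors.
\end{abstract}

\section{Introduction}

In the \emph{RNA folding} problem we are given a string of length $N$ over $\{A,C,G,U\}$. We must form as many disjoint pairs $\{A,U\}$ and $\{C,G\}$ as possible, subject to the rule that no two pairs cross. This is the basic combinatorial model of RNA secondary structure, and dynamic programming solves it in $O(N^3)$ time~\cite{NJ80}.

The first truly subcubic algorithm is due to Bringmann, Grandoni, Saha, and Vassilevska Williams~\cite{BGSV19}, who reduced the problem to min-plus products of bounded-difference matrices. The product algorithm of Chi, Duan, Xie, and Zhang~\cite{CDXZ22}, derandomized by Jin, Park, Saha, and Xu~\cite{JPSX26}, brings the time to $N^{(3+\omega)/2+o(1)}$, where $\omega$ is the exponent of matrix multiplication. A recent preprint proves $\omega\le 9/4$~\cite{OAI26}.

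\subsection{Conditional Lower Bounds}

The evidence that RNA folding needs matrix multiplication comes from clique detection. A $3k$-clique can be found in $n^{\omega k+o(1)}$ time~\cite{NP85}, and this is conjectured to be essentially optimal.

\begin{conjecture}[$k$-clique Conjecture]\label{conj}
For every $\epsilon>0$ there are arbitrarily large $k$ for which $k$-clique on $n$-vertex graphs has no $O(n^{(\omega-\epsilon)k/3})$-time algorithm.
\end{conjecture}

Abboud, Backurs, and Vassilevska Williams~\cite{ABV15} reduced $3k$-clique to a version of RNA folding with 36 symbols, on strings of length $O(n^{k+2}\log n)$. Using the alignment gadgets of Bringmann and K\"unnemann~\cite{BK15}, Chang obtained the natural alphabet and a shorter string. Throughout, $k$ is a constant and $T$ is a nondecreasing function with $T(N)\ge N$.

\begin{theorem}[\cite{Chang16}]\label{thm-old}
An algorithm for RNA folding over $\{A,C,G,U\}$ with running time $T(N)$ yields an algorithm for $3k$-clique with running time $T(O(n^{k+1}\log n))$.
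\end{theorem}

Conjecture~\ref{conj} thus excludes time $O(N^{\omega-\epsilon})$. The clique reduction has since been carried over to compressed strings~\cite{ABBK17} and to dynamic strings~\cite{HNS25}, but to our knowledge Theorem~\ref{thm-old} is still the strongest hardness result for the problem itself.

It has two limitations. It reaches the exponent $\omega$ only in the limit $k\to\infty$; for a fixed $k$ it gives $\omega k/(k+1)$. Also, it encodes only a Boolean problem, so it does not bear on the gap between $\omega$ and $(3+\omega)/2$. The choice of assumption matters more than it used to, since the APSP, 3SUM, weighted clique, and hyperclique hypotheses have all been refuted this year~\cite{AV26,Fischer26}. We state our theorems as unconditional reductions.

\subsection{Our Contribution}

Our main theorem removes a factor of $n/\log n$ from Theorem~\ref{thm-old}.

\begin{theorem}\label{thm-main}
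Let $k\ge2$. An algorithm for RNA folding over $\{A,C,G,U\}$ with running time $T(N)$ yields an algorithm for $3k$-clique with running time $O\bigl(T(O(n^{k}\log^2 n))\bigr)$.
\end{theorem}

For $k=2$ the string is only a factor $O(\log^2 n)$ longer than the adjacency matrix, and the full lower bound already follows.

\begin{corollary}\label{cor-six}
If RNA folding has an $O(N^{\omega-\epsilon})$-time algorithm, then $6$-clique has an $O(n^{2\omega-\epsilon})$-time algorithm. If RNA folding has a combinatorial $O(N^{3-\epsilon})$-time algorithm, then $6$-clique has a combinatorial $O(n^{6-\epsilon})$-time algorithm.
\end{corollary}

From $6$-clique, Theorem~\ref{thm-old} gives only the exponents $2\omega/3$ and $2$. The hardness of $6$-clique follows from Conjecture~\ref{conj} by grouping vertices~\cite{NP85}, and we know of no implication in the other direction.

Our second strengthening keeps the length in Theorem~\ref{thm-old} and adds large weights. An instance of \emph{graded $3k$-clique} is a complete $3k$-partite graph with $n$ vertices in each part. Each part has a \emph{level} in $\{1,\dots,k\}$, with three parts on each level. An edge between parts of levels $i$ and $j$ has an integer weight between $0$ and $n^{\min(i,j)-1}$. The task is to compute the maximum weight of a $3k$-clique. Clique detection is a special case, using only the weights $0$ and $1$.

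\begin{theorem}\label{thm-graded}
An algorithm for RNA folding over $\{A,C,G,U\}$ with running time $T(N)$ yields an algorithm for graded $3k$-clique with running time $O\bigl(T(O(n^{k+1}\log n))\bigr)$.
\end{theorem}

The fastest algorithm we know for graded $3k$-clique with large $k$ takes time $n^{(3+\omega)k/2+O(1)}$. It is obtained by combining Theorem~\ref{thm-graded} with~\cite{BGSV19,CDXZ22}. Any polynomial improvement for RNA folding would improve this bound for all large $k$, and an $N^{\omega+o(1)}$-time algorithm would give $n^{\omega k+O(1)}$, as in the unweighted case. The hardness of graded clique is not an established hypothesis, and under Conjecture~\ref{conj} alone our lower bound exponent remains $\omega$.

The common tool is the following theorem. In a \emph{weighted string}, each position has a nonnegative integer weight, and $\val(S)$ is the maximum total weight of the matched positions in a folding. The \emph{mass} of such a string is defined in Section~\ref{sec-prelim}. A string of length $n$ with weights at most $W\ge 1$ can be given mass $nW$.

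\begin{theorem}\label{thm-four}
Given a weighted string $S$ of mass $\mu\ge2$ over any alphabet, one can compute in $O(\mu\log\mu)$ time an unweighted string $R$ over four symbols and an integer $C$ such that $|R|=O(\mu\log\mu)$ and $\RNA(R)=C+\val(S)$.
\end{theorem}

Let us outline the proofs. The number of unmatched letters in an optimal folding is a conjugation-invariant norm on the free group~\cite{BGKM16,GK20}. We embed a free group of large rank into the free group of rank two by long codewords. This embedding is far from isometric, but we show that its only defect is that many copies of one letter may be discarded for the price of one. We then wrap each position of $S$ in private letters which make this shortcut unprofitable and, at the same time, encode the weight.

Once large alphabets and weights are available, it is easy to make a folding select one string from each of many lists. As in~\cite{ABV15,Chang16}, we select three $k$-cliques placed around a circle. Those papers attach adjacency lists to every $k$-clique, which costs a factor $n$. We instead let two selected cliques exchange vertices one bit at a time, until the two endpoints of the edge to be tested are on the same side. There the edge is tested by a table lookup. This takes $O(\log n)$ lists of size $O(n^k)$.

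Several ingredients have precedents. Selecting one word from each list so that the product cancels is the idea behind Greibach's hardest context-free language~\cite{Greibach73}. Long words with short overlaps are the standard device of small cancellation theory; Calegari and Walker~\cite{CW11} used it to obtain isometries for stable commutator length. Weights that depend only on the letter can be simulated by repetition~\cite{ABV15}, and alphabet reduction for string edit distance is studied in~\cite{BDGK24}.

\paragraph{Dyck Edit Distance and Parsing.}
The \emph{Dyck edit distance} of a string of brackets is the least number of insertions, deletions, and substitutions that make it well-bracketed. Chang~\cite{Chang16} reduced RNA folding to this problem over 10 symbols, and asked for a reduction in the opposite direction. We give one, and we also lower 10 to 8.

\begin{theorem}\label{thm-dyck}
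Dyck edit distance on strings of length $n$, over any alphabet, reduces to one instance of RNA folding over four symbols of length $O(n\log^2 n)$. Conversely, RNA folding over four symbols on strings of length $n$ reduces to one instance of Dyck edit distance over 8 symbols of length $4n$.
\end{theorem}

\begin{theorem}\label{thm-cfl}
For every fixed context-free language, deciding membership of a string of length $n$ reduces to one instance of RNA folding over four symbols of length $O(n\log^2 n)$.
\end{theorem}

So the lower bound for RNA folding survives as long as a single context-free language needs the $n^{\omega+o(1)}$ time of Valiant's parser~\cite{Valiant75}, even if the clique assumptions fail. All our reductions are deterministic and combinatorial, and run within the stated bound on the output length.

\section{Preliminaries}\label{sec-prelim}

An alphabet consists of a set $\Gamma$ of \emph{generators} and their \emph{complements} $z'$, $z\in\Gamma$, with the convention $z''=z$. We identify $A,U,C,G$ with $a,a',b,b'$. The string $X^{-1}$ is obtained from $X$ by reversing it and complementing every letter. For an integer $e<0$, the power $z^e$ means $(z')^{|e|}$. Strings represent elements of the free group on $\Gamma$, in which $zz'$ and $z'z$ cancel.

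\paragraph{Foldings.}
A \emph{folding} of $X$ is a set of \emph{arcs} $(i,j)$, $i<j$, that join complementary letters, have distinct endpoints, and do not cross. It is \emph{perfect} if every position is matched. We write $\RNA(X)$ for the maximum number of arcs and
\[
\|X\|=|X|-2\,\RNA(X)
\]
for the minimum number of unmatched positions. A folding remains a folding when the string is rotated cyclically.

\paragraph{Weighted Strings.}
In a weighted string $S=x_1\cdots x_n$, position $i$ has an integer weight $w_i\ge0$. Each generator $z$ has an integer \emph{cap} $W(z)=W(z')\ge1$, and we require $w_i\le W(x_i)$. The \emph{mass} is $\mu(S)=\sum_i W(x_i)$. The weight of an arc $(i,j)$ is $w_i+w_j$, and the \emph{value} $\val(S)$ is the maximum total weight of a folding.

\paragraph{Clusterings.}
A \emph{clustering} of $X$ is a partition of its positions into \emph{parts} with two properties. Each part contains only letters $z$ and $z'$ for a single generator $z$, and the partition is non-crossing:
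\begin{itemize}
\item[($*$)] if $i<j$ lie in the same part, then every other part lies either entirely inside or entirely outside the interval $[i,j]$.
\end{itemize}
A part is \emph{balanced} if it contains $z$ and $z'$ equally often. Let $\cl(X)$ be the minimum number of unbalanced parts in a clustering of $X$. A folding is a clustering whose unbalanced parts are the unmatched positions, so $\cl(X)\le\|X\|$.

The next lemma is well known for $\|\cdot\|$; see~\cite{BGKM16,GK20,Chang16}. Related norms on free products appear in~\cite{KL22}.

\begin{lemma}\label{lem-inv}
Let $f$ be $\|\cdot\|$ or $\cl$. For all strings $X,Y$ and every letter $y$,
\[
f(XY)\le f(X)+f(Y),\qquad f(XY)=f(YX),\qquad f(Xyy'Y)=f(XY).
\]
In particular, $f(X)$ depends only on the conjugacy class of $X$ in the free group.
\end{lemma}
\begin{proof}
The first two statements are immediate. For $f(Xyy'Y)\le f(XY)$, make $yy'$ a new part. For the reverse inequality, take a clustering of $Xyy'Y$, merge the parts of the two displayed letters if they differ, and delete these two letters. The merged parts contain adjacent positions, so ($*$) is preserved. Neither step increases the number of unbalanced parts. If we started from a folding, the new part is empty, a single letter, or a complementary pair, so we end with a folding.
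\end{proof}

\section{From Weighted Strings to Four Symbols}\label{sec-four}

This section proves Theorem~\ref{thm-four}. In Section~\ref{ss-code} we give an encoding $\varphi$ into four symbols with $\cl(X)\le\|\varphi(X)\|\le\|X\|$. In Section~\ref{ss-weights} we turn a weighted string into an unweighted string for which these two bounds coincide.

\subsection{Encoding the Generators}\label{ss-code}

Let $\ell=\lceil\log_2(17|\Gamma|)\rceil$. Give each pair $(z,r)\in\Gamma\times\{1,\dots,17\}$ its own string $\beta_1\cdots\beta_\ell\in\{a,b\}^\ell$, and define the \emph{codeword}
\[
\kappa(z,r)=aa\;b\beta_1\;b\beta_2\cdots b\beta_\ell\;b .
\]
Put $c_z=\kappa(z,1)\cdots\kappa(z,17)$ and
\[
\varphi(z)=c_z\,b\,c_z^{-1},\qquad \varphi(z')=c_z\,b'\,c_z^{-1}.
\]
We extend $\varphi$ to strings by concatenation. It induces a homomorphism of free groups, and it multiplies lengths by $O(\ell)$.

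\begin{lemma}\label{lem-code}
For every string $X$ we have $\cl(X)\le\|\varphi(X)\|\le\|X\|$.
\end{lemma}
\begin{proof}
For the upper bound, take an optimal folding of $X$. The images of two matched letters are inverse strings, and we match them completely. The image of an unmatched letter folds onto itself with only its middle letter unmatched.

For the lower bound, write $X=z_1^{e_1}\cdots z_t^{e_t}$ with generators $z_i$, and use induction on $t$. By Lemma~\ref{lem-inv}, both sides depend only on the conjugacy class of $X$. The case $t=0$ is trivial. For $t=1$ we have $\|\varphi(X)\|=\|b^{e_1}\|=|e_1|\ge\cl(X)$. Let $t\ge2$. We may assume that all $e_i\ne0$ and that cyclically consecutive $z_i$ are different, since otherwise $X$ is conjugate to a product of fewer powers. In the free group, $\varphi(X)$ equals
\[
Z=Z_1\cdots Z_t,\qquad\text{where } Z_i=c_{z_i}\,b^{e_i}\,c_{z_i}^{-1}.
\]
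Fix an optimal folding of $Z$, and let $d=\|\varphi(X)\|$ be its number of unmatched positions. A \emph{stem} is a maximal sequence of arcs $(i,j),(i+1,j-1),\dots,(i+q,j-q)$. Its \emph{sides} are the intervals $[i,i+q]$ and $[j-q,j]$. The substrings $c_{z_1},\dots,c_{z_t}$ consist of $17t$ disjoint codewords, and we distinguish two cases.

\begin{description}
\item[Case 1: None of these codewords lies within a side of a stem.]
We first count the stems. They form a forest under nesting. Consider a stem with at most one child, and its innermost arc. By maximality, either this arc joins two adjacent letters, or it is the smallest arc enclosing some unmatched position. Adjacent complementary letters occur in $Z$ only at the junctions between the substrings $c_{z_i}$, $b^{e_i}$, $c_{z_i}^{-1}$, of which there are fewer than $3t$. So at most $d+3t$ stems have at most one child. In a forest, the nodes with two or more children do not outnumber the leaves. Hence there are at most $2(d+3t)$ stems.

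The sides of the stems and the unmatched positions partition $Z$ into at most $4(d+3t)+d$ intervals. Each of the $17t$ codewords contains a boundary between two of these intervals. Thus $17t\le 5d+12t$, that is, $d\ge t$. Finally $t\ge\cl(X)$, because each power $z_i^{e_i}$ can be taken as one part.

\item[Case 2: Some codeword $\kappa$ lies within a side of a stem.]
Its partners form a substring equal to $\kappa^{-1}$, which ends in $a'a'$. In $Z$, the substring $a'a'$ occurs only at the ends of the inverse codewords that make up the $c_{z_j}^{-1}$. All codewords are distinct and of equal length. So the partner of $\kappa$ is one of these inverse codewords, and it has the same label $(z,r)$ as $\kappa$.

Rotate the factors so that $\kappa$ lies in $Z_1$, and let its partner lie in $Z_j$. Then $z_j=z_1$, and hence $j<t$. Let $X_1=z_1^{e_1}\cdots z_j^{e_j}$ and $X_2=z_{j+1}^{e_{j+1}}\cdots z_t^{e_t}$. If $P$ is the prefix of $c_{z_1}$ that precedes $\kappa$, then
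\[
Z_1\cdots Z_j=P\,\kappa\,Y\,\kappa^{-1}P^{-1}
\]
for some string $Y$, and the displayed $\kappa$ and $\kappa^{-1}$ are matched to each other. The remaining arcs therefore split into a folding of $Y$ and a folding of $PP^{-1}Z_{j+1}\cdots Z_t$. The former string is conjugate to $\varphi(X_1)$, and the latter equals $\varphi(X_2)$ in the free group. Both $X_1$ and $X_2$ have fewer than $t$ powers, so
\[
d\ge\|\varphi(X_1)\|+\|\varphi(X_2)\|\ge\cl(X_1)+\cl(X_2)\ge\cl(X).\qedhere
\]
\end{description}
\end{proof}

The upper bound in Lemma~\ref{lem-code} need not be tight. For distinct generators $y,z$ we have $\|y^mz^{-m}\|=2m$, whereas $\|\varphi(y^mz^{-m})\|=O(\ell)$ for all $m$. The next construction excludes such savings.

\subsection{Encoding the Weights}\label{ss-weights}

For each generator $z$ of the weighted string, introduce $4W(z)$ new generators, and put
\[
\psi(z)=z^{(1)}z^{(2)}\cdots z^{(4W(z))},\qquad \psi(z')=\psi(z)^{-1}.
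\]
Let $\delta(X)$ be the minimum, over all foldings of $X$, of the total cap of the unmatched positions.

\begin{lemma}\label{lem-psi}
For every string $X$ we have $\cl(\psi(X))\ge2\delta(X)$.
\end{lemma}
\begin{proof}
We use induction on $|X|$. Fix an optimal clustering of $\psi(X)$.
\begin{description}
\item[Case 1: Some part contains two complementary letters.]
Choose two such letters, $u$ followed by $u'$, that are consecutive within their part. They come from complementary letters of $X$. So we can write $X=X_0\,y\,X_1\,y'X_2$ with $\psi(y)=PuQ$ and $\psi(y')=Q^{-1}u'P^{-1}$. Delete $u$ and $u'$, which does not affect the balance of their part. By ($*$), what remains is a clustering of $Q\psi(X_1)Q^{-1}$ together with a clustering of $\psi(X_0)PP^{-1}\psi(X_2)$. By Lemma~\ref{lem-inv} and induction,
\[
\cl(\psi(X))\ge\cl(\psi(X_1))+\cl(\psi(X_0X_2))\ge2\delta(X_1)+2\delta(X_0X_2)\ge2\delta(X).
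\]
\item[Case 2: Each part consists of copies of a single letter.]
Then all parts are unbalanced. Let $q$ be their number, and let $M=|\psi(X)|=4\mu(X)$. Adjacent letters of $\psi(X)$ are never equal, so adjacent positions lie in different parts. Exactly $M-q$ positions $i$ are followed by a later position in their own part. For each of them, ($*$) shows that $i+1$ is the first position of its part. Hence $M-q\le q$, and $q\ge2\mu(X)\ge2\delta(X)$.\qedhere
\end{description}
\end{proof}

Now let $S=x_1\cdots x_n$ be the given weighted string. Write $W_i=W(x_i)$ and $\mu=\mu(S)$. For each position $i$, let $U_i$ be a string of $2W_i-w_i$ distinct generators that are used for no other purpose. Define the unweighted string
\[
\widehat S=B_1\cdots B_n,\qquad\text{where } B_i=U_i\,\psi(x_i)\,U_i^{-1}.
\]
A folding may close the block $B_i$ by matching $U_i$ with $U_i^{-1}$, which wastes the $4W_i$ letters of $\psi(x_i)$. Or it may waste the $4W_i-2w_i$ letters of $U_i$ and $U_i^{-1}$ and use $\psi(x_i)$ elsewhere.

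\begin{lemma}\label{lem-hat}
$\cl(\widehat S)=\|\widehat S\|=4\mu-2\val(S)$.
\end{lemma}
\begin{proof}
Take a folding of $S$ of maximum weight. For each arc $(i,j)$, match $\psi(x_i)$ with $\psi(x_j)$. For each unmatched $i$, match $U_i$ with $U_i^{-1}$. This shows $\|\widehat S\|\le4\mu-2\val(S)$.

It remains to show that every clustering of $\widehat S$ has at least $4\mu-2\val(S)$ unbalanced parts. Call $i$ \emph{closed} if some generator of $U_i$ has both of its occurrences in one part, and \emph{open} otherwise. Let $O$ be the set of open positions and $S_O$ the corresponding subsequence of $S$.
\begin{itemize}
\item If $i$ is closed, then by ($*$) every part that meets $\psi(x_i)$ lies inside $B_i$. The generators of $\psi(x_i)$ occur only once in $B_i$, so they form $4W_i$ singleton parts.
\item If $i$ is open, the letters of $U_i$ and $U_i^{-1}$ form $4W_i-2w_i$ singleton parts.
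\item The parts that meet $\psi(x_i)$ for some open $i$ form a clustering of $\psi(S_O)$. By Lemma~\ref{lem-psi}, at least $2\delta(S_O)$ of them are unbalanced.
\end{itemize}
Let $F\subseteq O$ be the set of matched positions in a folding of $S_O$ that attains $\delta(S_O)$. This is also a folding of $S$. Since $W_i\ge w_i$, the number of unbalanced parts is at least
\[
4\mu-2\sum_{i\in O}w_i+2\sum_{i\in O\setminus F}W_i\ \ge\ 4\mu-2\sum_{i\in F}w_i\ \ge\ 4\mu-2\val(S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-four}]
The string $\widehat S$ has length at most $8\mu$, and so it uses at most $8\mu$ generators. Number them by sorting, and let $R=\varphi(\widehat S)$. This string has length $O(\mu\log\mu)$. Lemmas~\ref{lem-code} and~\ref{lem-hat} give $\|R\|=4\mu-2\val(S)$, that is,
\[
\RNA(R)=\frac{|R|-4\mu}{2}+\val(S).\qedhere
\]
\end{proof}

\section{From Cliques to RNA Folding}\label{sec-clique}

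By Theorem~\ref{thm-four}, it is enough to construct weighted strings of small mass. Section~\ref{ss-sel} introduces the one gadget that we need. Section~\ref{ss-main} proves Theorem~\ref{thm-main}, and Section~\ref{ss-graded} proves Theorem~\ref{thm-graded}.

\subsection{The Selection Gadget}\label{ss-sel}

Let $X_1,\dots,X_t$ be weighted strings, called \emph{options}, and let $m\ge1$ be their maximum mass. Take a new generator $\#$ with cap $4m$, and define
\[
\Sel(X_1,\dots,X_t)=\#^{t-1}\;X_1\,\#'\,X_2\,\#'\cdots\#'\,X_t\;\#^{t-1}.
\]
The $t-1$ letters $\#'$ are the \emph{separators} and have weight $4m$. The letters $\#$ have weight $0$. The mass of the gadget is at most $13tm$. Every use of the gadget has its own generator $\#$.

\begin{lemma}\label{lem-sel}
Suppose that $\val(X_j)=v$ for all $j$. For all weighted strings $U,V$ that contain neither $\#$ nor $\#'$,
\[
\val\bigl(U\,\Sel(X_1,\dots,X_t)\,V\bigr)=(t-1)(4m+v)+\max_j\val(UX_jV).
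\]
\end{lemma}
\begin{proof}
For the lower bound, fix $j$. Match the separators before $X_j$ into the left run of $\#$, and those after $X_j$ into the right run. Fold each other option by itself, and fold $UX_jV$ optimally.

For the upper bound, take any folding, and let $r$ be the number of unmatched separators. Call an option \emph{spoiled} if it is next to an unmatched separator. There are at most $2r$ spoiled options, and the arcs that touch one option weigh at most $2m$ in total. Delete all arcs that touch spoiled options, losing at most $4mr$.

A matched separator \emph{goes left} or \emph{goes right}, according to the run in which its partner lies. Since arcs do not cross, those going left precede those going right. Let $X_j$ be unspoiled, and suppose that the separator after it goes left. Then the separator before it, if there is one, also goes left. The only positions that $X_j$ can reach without crossing these arcs are its own and some letters $\#$. So $X_j$ is matched only within itself. The same holds if the separator before $X_j$ goes right.

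At most one unspoiled option satisfies neither condition, namely one for which the separator before it goes left or is absent, and the separator after it goes right or is absent. Let $X_{j}$ be this option, or any option if there is none. The remaining arcs consist of $t-1-r$ separator arcs, a folding of $UX_jV$, and a folding of each of the other $t-1$ options. Hence the original weight was at most
\[
4mr+4m(t-1-r)+\val(UX_jV)+(t-1)v.\qedhere
\]
\end{proof}

Let $\mathcal L_1,\dots,\mathcal L_s$ be nonempty lists of options. A \emph{choice string} is a concatenation $Y_1\cdots Y_s$ with $Y_i\in\mathcal L_i$. Applying Lemma~\ref{lem-sel} to one list after another gives the following.

\begin{lemma}\label{lem-choice}
Suppose that every option has value $0$ and mass at most $m$. Then the string $\Sel(\mathcal L_1)\cdots\Sel(\mathcal L_s)$ has mass at most $13m\sum_i|\mathcal L_i|$. Its value is the maximum value of a choice string plus a constant that is computable in linear time.
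\end{lemma}

\subsection{Testing $2k$-cliques by Exchanging Bits}\label{ss-main}

Let $G$ be a graph on $n$ vertices, and let $k\ge2$. Name the vertices by distinct strings of $\lambda=\lceil\log_2n\rceil$ bits. We view a string $x\in\{0,1\}^{k\lambda}$ as $k$ \emph{slots} of $\lambda$ bits each. We say that $x$ \emph{is a clique} if its slots name $k$ distinct, pairwise adjacent vertices. There are $O(n^k)$ strings $x$. We may assume that at least one is a clique.

\paragraph{The Exchange Procedure.}
Given two cliques $x$ and $y$, do the following for each $i\in\{1,2\}$ and each $j\in\{1,\dots,k\}$.
\begin{enumerate}
\item Exchange slot $i$ of $x$ with slot $j$ of $y$, in $\lambda$ \emph{rounds} of one bit each.
\item Test whether the current $x$ is a clique.
\item Exchange the two slots back, in $\lambda$ further rounds.
\end{enumerate}
There are $s=4k\lambda$ rounds in all. Round $r$ swaps a bit $x[i_r]$ with a bit $y[j_r]$, and the positions $i_r,j_r$ do not depend on $x$ or $y$.

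\begin{lemma}\label{lem-exchange}
All tests succeed if and only if $x$ and $y$ together form a $2k$-clique.
\end{lemma}
\begin{proof}
Test $(i,j)$ succeeds exactly when vertex $j$ of $y$ is adjacent to, and in particular distinct from, all vertices of $x$ except possibly the $i$th. Every slot differs from slot $1$ or from slot $2$, so every pair is covered.
\end{proof}

\paragraph{The Lists.}
We run the procedure three times, once for each $\tau\in\mathbb Z_3$. The generators are
\[
\gen{\tau,\tL,r;x},\qquad \gen{\tau,\tR,r;y},\qquad \gen{\tau,r;\alpha,\beta},
\]
where $x,y\in\{0,1\}^{k\lambda}$ and $\alpha,\beta\in\{0,1\}$. The first two record the two strings after round $r$, and the third records the bits swapped in round $r$. We call the portion before the semicolon the \emph{tag}, and the rest the \emph{data}. All weights and caps are $1$. For $\tau\in\mathbb Z_3$ and $1\le r\le s$ we define three lists.
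\begin{itemize}
\item The list $\mathcal M_\tau$ contains, for each clique $x$, the option
\[
\gen{\tau-1,\tR,0;x}'\ \gen{\tau,\tL,0;x}.
\]
\item The list $\mathcal L_{\tau,r}$ contains, for each $x$ and each bit $\beta$, the option
\[
\gen{\tau,\tL,r-1;x}'\ \gen{\tau,r;x[i_r],\beta}\ \gen{\tau,\tL,r;\tilde x},
\]
where $\tilde x$ is $x$ with bit $i_r$ set to $\beta$. If round $r$ is followed by a test, we keep only the options in which $\tilde x$ is a clique.
\item The list $\mathcal R_{\tau,r}$ contains, for each $y$ and each bit $\alpha$, the option
\[
\gen{\tau,\tR,r;\tilde y}'\ \gen{\tau,r;\alpha,y[j_r]}'\ \gen{\tau,\tR,r-1;y},
\]
where $\tilde y$ is $y$ with bit $j_r$ set to $\alpha$.
\end{itemize}
For $r=s$ we omit the letters with tags $(\tau,\tL,s)$ and $(\tau,\tR,s)$. The lists are arranged in the order
\[
\mathcal M_\tau,\ \mathcal L_{\tau,1},\dots,\mathcal L_{\tau,s},\ \mathcal R_{\tau,s},\dots,\mathcal R_{\tau,1}\qquad\text{for }\tau=0,1,2\text{ in turn.}
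\]

\begin{lemma}\label{lem-ladder}
Some choice string has a perfect folding if and only if $G$ has a $3k$-clique.
\end{lemma}
\begin{proof}
All choice strings have the same sequence of tags, and each tag occurs exactly twice, once primed and once unprimed. Join the two occurrences of each tag. These pairs do not cross. Indeed, the two occurrences of a tag $(\tau,\tL,r)$ or $(\tau,\tR,r)$ are cyclically adjacent. Once these are removed, the tags $(\tau,r)$ appear for each $\tau$ in the nested order $r=1,\dots,s,s,\dots,1$. So a choice string has a perfect folding exactly when the two occurrences of every tag carry the same data.

Let $x_\tau$ be the clique chosen from $\mathcal M_\tau$. Agreement on the tags $(\tau,\tL,0)$ and $(\tau,\tR,0)$ says that the options from $\mathcal L_{\tau,1}$ and $\mathcal R_{\tau,1}$ have $x=x_\tau$ and $y=x_{\tau+1}$. Agreement on $(\tau,r)$ says that $\beta=y[j_r]$ and $\alpha=x[i_r]$, so that $(\tilde x,\tilde y)$ is the result of round $r$. Agreement on $(\tau,\tL,r)$ and $(\tau,\tR,r)$ passes this result on to round $r+1$.

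Hence the data agree everywhere exactly when, for each $\tau$, the chosen options record the run of the exchange procedure on $(x_\tau,x_{\tau+1})$. The options recording this run are present in the lists if and only if all its tests succeed. By Lemma~\ref{lem-exchange}, this holds for all three values of $\tau$ if and only if $x_0,x_1,x_2$ together form a $3k$-clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
There are $O(\log n)$ lists with $O(n^k)$ options each. Every option has value $0$ and mass at most $3$. Lemma~\ref{lem-choice} gives a weighted string of mass $O(n^k\log n)$, and Theorem~\ref{thm-four} turns it into an RNA sequence of length $O(n^k\log^2n)$. Both are constructed in $O(n^k\log^2 n)$ time. One call to RNA folding reveals the maximum value of a choice string. By Lemma~\ref{lem-ladder}, this value equals the common length of the choice strings if and only if $G$ has a $3k$-clique.
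\end{proof}

\subsection{Graded Weights}\label{ss-graded}

Write the parts of a graded instance as $V_{\tau,i}$, where $\tau\in\mathbb Z_3$ and $i$ is the level, and let $w$ be the weight function. For each $\tau$ we select the vertices from the highest level down, by nested selection gadgets. An edge is accounted for at the lower of its two levels. A heavy edge is then written down only a few times, because it is shared by all choices on the levels below.

Let $I_i=\{(p,q)\in\{1,\dots,k\}^2:\min(p,q)=i\}$, in some fixed order. For $(p,q)\in I_i$ and $v\in V_{\tau+1,q}$ we use a generator $\gen{\tau,p,q,v}$ with cap $kn^{i-1}$. For a tuple $u=(u_i,\dots,u_k)\in V_{\tau,i}\times\dots\times V_{\tau,k}$, which we call a tuple of level $i$, define two weighted strings.
\begin{itemize}
\item The string $Q_\tau(u)$ goes through the pairs $(p,q)\in I_i$ in order, and for each of them lists the letters $\gen{\tau,p,q,v}$ for all $v\in V_{\tau+1,q}$. Such a letter has weight $w(u_p,v)$, increased by $\sum_{j>i}w(u_i,u_j)$ if $p=q=i$.
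\item The string $P_\tau(u)$ goes through the pairs $(p,q)\in I_i$ in reverse order, and for each of them has the single letter $\gen{\tau-1,p,q,u_q}'$, with weight $0$.
\end{itemize}
All weights respect the caps, and both strings have mass $O(n^i)$. Define recursively
\[
X_\tau(u)=
\begin{cases}
P_\tau(u)\,Q_\tau(u)&\text{if }i=1,\\[2pt]
P_\tau(u)\ \Sel\bigl(X_\tau(v,u_i,\dots,u_k):v\in V_{\tau,i-1}\bigr)\ Q_\tau(u)&\text{if }i>1.
\end{cases}
\]
Finally, let $S=S_0S_1S_2$, where $S_\tau=\Sel\bigl(X_\tau(v):v\in V_{\tau,k}\bigr)$.

\begin{proof}[Proof of Theorem~\ref{thm-graded}]
All strings $X_\tau(u)$ of level $i$ have the same mass $m_i$. We have $m_1=O(n)$ and $m_i\le13n\,m_{i-1}+O(n^i)$. Thus $m_i=O(n^i)$ and $\mu(S)=O(n^{k+1})$.

They also have the same value $\nu_i$. To see this, note that apart from the letters of the selection gadgets, the unprimed letters of $X_\tau(u)$ have first coordinate $\tau$ and the primed ones have first coordinate $\tau-1$. So no letter of $P_\tau(u)$ or $Q_\tau(u)$ can be matched within $X_\tau(u)$. Hence $\nu_1=0$, and Lemma~\ref{lem-sel} gives $\nu_i=(n-1)(4m_{i-1}+\nu_{i-1})+\nu_{i-1}$.

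We may therefore apply Lemma~\ref{lem-sel} to the gadgets of $S$ from the outside in, which yields
\[
\val(S)=3(n-1)\sum_{i=1}^k(4m_i+\nu_i)+\max_{u^0,u^1,u^2}\val(Y_0Y_1Y_2).
\]
Here $u^\tau$ ranges over $V_{\tau,1}\times\dots\times V_{\tau,k}$, and
\[
Y_\tau=P_\tau^k\cdots P_\tau^1\;Q_\tau^1\cdots Q_\tau^k,
\]
where $P^i_\tau$ and $Q^i_\tau$ are the strings of the tuple $(u^\tau_i,\dots,u^\tau_k)$.

For each triple $(\tau,p,q)$, the string $Y_0Y_1Y_2$ has exactly one primed letter, namely $\gen{\tau,p,q,u^{\tau+1}_q}'$, and this letter has exactly one possible partner. All these arcs can be used together. Indeed, for each $\tau$ they are nested within the cyclic interval $Q_\tau^1\cdots Q_\tau^k\,P_{\tau+1}^k\cdots P_{\tau+1}^1$, and the three intervals are disjoint. Therefore
\[
\val(Y_0Y_1Y_2)=\sum_{\tau\in\mathbb Z_3}\Bigl(\sum_{p,q}w(u^\tau_p,u^{\tau+1}_q)+\sum_{i<j}w(u^\tau_i,u^\tau_j)\Bigr),
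\]
which is the weight of the clique formed by $u^0,u^1,u^2$. So $\val(S)$ determines the maximum clique weight. Theorem~\ref{thm-four} converts $S$ into an RNA sequence of length $O(n^{k+1}\log n)$.
\end{proof}

\section{Dyck Edit Distance and Context-Free Parsing}

Brackets differ from nucleotides in that the opening one must come first. To model this, we allow some generators to be declared \emph{one-way}: an arc between such a generator $z$ and $z'$ is permitted only if $z$ is on the left. The proof of Lemma~\ref{lem-sel} never changes the order of the endpoints of an arc. So Lemmas~\ref{lem-sel} and~\ref{lem-choice} remain valid when generators other than those of the selection gadgets are one-way.

\begin{lemma}\label{lem-oneway}
Given a weighted string $S$ of mass $\mu\ge2$ in which some generators are one-way, one can compute in $O(\mu\log^2\mu)$ time an ordinary RNA sequence $R$ of length $O(\mu\log^2\mu)$ and an integer $C$ with $\RNA(R)=C+\val(S)$.
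\end{lemma}
\begin{proof}
Number the positions of $S$ with $h=O(\log\mu)$ bits, indexed by $r=0,\dots,h-1$. We replace each letter of a one-way generator $z$ by a list of single letters of new, ordinary generators. These inherit its weight and its cap.
\begin{itemize}
\item A letter $z$ at position $i$ gets the options $\gen{z,r,\lfloor i/2^{r+1}\rfloor}$ for all $r$ such that bit $r$ of $i$ is $0$.
\item A letter $z'$ at position $j$ gets the options $\gen{z,r,\lfloor j/2^{r+1}\rfloor}'$ for all $r$ such that bit $r$ of $j$ is $1$.
\end{itemize}
These two lists contain complementary options if and only if $i<j$, and then $r$ is the highest bit in which $i$ and $j$ differ. A letter whose list is empty cannot be matched in $S$, and we delete it. Letters of ordinary generators are kept as they are.

Each position lies on at most one arc, so the maximum value of a choice string is $\val(S)$. Replace each list by its selection gadget. The mass grows by a factor of at most $13h$, and Lemma~\ref{lem-sel} and Theorem~\ref{thm-four} finish the proof.
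\end{proof}

\paragraph{Dyck Edit Distance.}
Here unprimed letters are opening brackets and primed letters are closing brackets. We use the standard description of the distance $\dyck(S)$ by matchings, as in~\cite[Section~4]{Chang16}. It is the minimum cost of a non-crossing matching on the positions of $S$, with the following costs. An \emph{exact} pair, consisting of an opening bracket $x$ and a later $x'$, costs $0$. Any other pair is allowed only if its left letter is opening or its right letter is closing, and it costs $1$. An unmatched position costs $1$.

\begin{proof}[Proof of Theorem~\ref{thm-dyck}]
We treat the two directions separately.

\paragraph{From Dyck edit distance to RNA folding.}
Let $|S|=n$. Say that an exact pair has gain $2$ and any other allowed pair has gain $1$. Then $\dyck(S)$ is $n$ minus the maximum total gain. Take two new generators $\alpha,\beta$, and declare all generators one-way with cap $1$. Replace each position of $S$ by a list of four letters:
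\begin{center}
\begin{tabular}{lcc}
 & options of weight $1$ & options of weight $0$\\ \hline
opening bracket $x$ & $x,\ \alpha$ & $\alpha',\ \beta$\\
closing bracket $x'$ & $x',\ \beta'$ & $\alpha',\ \beta$
\end{tabular}
\end{center}
An arc $(x,x')$ has weight $2$ and is available exactly for the exact pairs. An arc $(\alpha,\alpha')$ has weight $1$ and is available exactly when the left bracket is opening. An arc $(\beta,\beta')$ has weight $1$ and is available exactly when the right bracket is closing. So the maximum value of a choice string is the maximum gain. Lemma~\ref{lem-choice} gives a weighted string of mass $O(n)$, to which we apply Lemma~\ref{lem-oneway}.

\paragraph{From RNA folding to Dyck edit distance.}
This is a variant of the reduction in~\cite{Chang16}, and it uses the same degree-two argument. Given an RNA sequence $S$ of length $n$, form $D$ by substituting the blocks
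\[
a\mapsto eef'f',\qquad a'\mapsto ffe'e',\qquad b\mapsto ggh'h',\qquad b'\mapsto hhg'g'.
\]
We claim that $\dyck(D)=2n-2\,\RNA(S)$.

Take an optimal folding of $S$. For each arc, the first two letters of the left block form two exact pairs with the last two letters of the right block. All other letters of $D$ come in adjacent equal twos, and we pair each of these at cost $1$. The total cost is $(4n-4\,\RNA(S))/2$, as claimed.

Conversely, a matching of $D$ with $q$ exact pairs costs at least $(4n-2q)/2=2n-q$. Every exact pair joins the blocks of two complementary letters of $S$. A block cannot have both an opening and a closing bracket in exact pairs, since the two pairs would cross. So the exact pairs define a bipartite multigraph of maximum degree $2$ on the positions of $S$. Such a multigraph has a matching with at least $q/2$ edges, and this matching is a folding of $S$. Hence $q\le2\,\RNA(S)$, and the cost is at least $2n-2\,\RNA(S)$.
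\end{proof}

\paragraph{Context-Free Languages.}
By Greibach's normal form theorem~\cite{Greibach65}, the nonempty words of a context-free language are generated by a grammar in which every rule has the form $A\to\sigma B_1\cdots B_l$, with one terminal $\sigma$ followed by $l\ge0$ nonterminals.

\begin{proof}[Proof of Theorem~\ref{thm-cfl}]
Fix such a grammar, with start symbol $A_0$, and let $L$ be the largest value of $l$. The nonterminals serve as one-way generators with cap $L+1$. Given a nonempty word $\sigma_1\cdots\sigma_n$, we form $n+1$ lists. The first contains only the letter $A_0$, with weight $1$. The list for $\sigma_i$ contains the option $A'B_l\cdots B_1$ for each rule $A\to\sigma_iB_1\cdots B_l$. In this option each $B_j$ has weight $1$, and $A'$ has weight $L+1-l$. If some list is empty, we reject. Every option has value $0$, because only its first letter is primed.

Read a choice string from left to right, letting $B$ push the symbol $B$ on a stack and $A'$ pop the symbol $A$. The string has a perfect folding exactly when every pop finds the right symbol and the stack ends empty. This says that the chosen rules form a leftmost derivation of $\sigma_1\cdots\sigma_n$.

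All weights are positive, and every choice string has total weight $1+(L+1)n$. So the word is in the language if and only if some choice string has this value. Lemma~\ref{lem-choice} gives a weighted string of mass $O(n)$, and Lemma~\ref{lem-oneway} completes the reduction.
\end{proof}

\section{Conclusion}

We have shown that four unweighted symbols can simulate any alphabet and any bounded position weights with a logarithmic overhead. This gave a reduction from $3k$-clique of length $O(n^k\log^2n)$, a reduction from a weighted clique problem, and the equivalence of RNA folding with Dyck edit distance.

The main open problem is still the gap between the exponents $\omega$ and $(3+\omega)/2$. By Theorem~\ref{thm-graded}, a lower bound of $n^{ck-o(k)}$ for graded $3k$-clique would give a lower bound of $N^{c-o(1)}$ for RNA folding. It would therefore be useful either to derive such a bound with $c>\omega$ from an established assumption, or to solve graded $3k$-clique in time $n^{\omega k+o(k)}$. We also do not know whether Theorems~\ref{thm-dyck} and~\ref{thm-cfl} extend to the edit distance to an arbitrary context-free language.

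\end{document}
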